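\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\ha}{\hat a}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sys}{sys}

\begin{document}
\title{Sharp decay constants for the ends of tamed submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tamed submanifold, end, volume growth, normal curvature, sphere theorem}

\begin{abstract}
Let $M^m\to\R^n$ be a complete submanifold whose normal curvatures are asymptotically at most $a$ divided by the distance to a point. We show that $M$ is proper if $a\log a<3\pi/2$. For $m\ge3$, the number of ends controls the volume growth if $a<1/\sqrt2$, and every end is diffeomorphic to $\Sp^{m-1}\times[0,\infty)$ if $a<1/\sqrt3$. None of the three constants can be increased. The last one is optimal exactly in dimensions $3,5,9,17$, and in dimension $4$ the optimal constant is $1/\sqrt2$. We also give sharp versions for the Hilbert--Schmidt norm and for hyperbolic space.
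\end{abstract}
\maketitle

\section{Introduction}

A complete manifold whose curvature decays fast enough has a rigid structure at infinity; see \cite{PT}. For an isometric immersion $\varphi\colon M^m\to\R^n$ of a complete, connected, non-compact manifold, the scale invariant measure of extrinsic decay is
\[
a(M)=\limsup_{\rho\to\infty}\rho\,\|\alpha\|,\qquad \|\alpha\|=\max_{|v|=1}|\alpha(v,v)|.
\]
Here $\alpha$ is the second fundamental form and $\rho$ is the intrinsic distance to a point $x_0$. The immersion is \emph{tamed} if $a(M)<1$. Tamed submanifolds are proper and have finite topology \cite{BJM,BC}.

Let $r$ be the extrinsic distance to a point $o$, let $D_t=\{r<t\}$ be the extrinsic ball, and let $\E(M)$ be the number of ends. Extending \cite{GP}, Bessa, Gimeno and Palmer \cite[Theorem 1.1]{BGP} obtained two results for $m\ge3$. If $a(M)<1/2$, the lower limit of the volume ratio of $D_t$ is at most
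\[
\E(M)\,(1-a(M)^2)^{-1/2}(1-4a(M)^2)^{-(m-1)/2}.
\]
If $a(M)<[(23-\sqrt{337})/32]^{1/2}\approx0.38$, an end is homeomorphic to $\Sp^{m-1}\times[0,\infty)$, provided that $m$ is odd or the end is simply connected. For $m\ge5$ they obtain a diffeomorphism.

We find the optimal constants and remove the topological hypotheses. For proper immersions it will be enough to control
\[
\ha(M)=\limsup_{r\to\infty}r\,\|\alpha\|\le a(M).
\]
We call an end \emph{standard} if it is diffeomorphic to $\Sp^{m-1}\times[0,\infty)$. Define $a_{\rm pr}\approx3.644$ and $a_{\rm cr}\approx2.107$ by
\[
a_{\rm pr}\log a_{\rm pr}=3\pi/2,\qquad a_{\rm cr}\log a_{\rm cr}=\pi/2 .
\]

\begin{theorem}\label{main}
Let $\varphi\colon M^m\to\R^n$ be as above.
\begin{enumerate}
\item If $a(M)<a_{\rm pr}$, then $\varphi$ is proper. If $a(M)<a_{\rm cr}$, then $r$ has no critical points outside a compact set. In that case $M$ has finitely many ends, each diffeomorphic to the product of a closed manifold and a ray.
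\end{enumerate}
Suppose now that $\varphi$ is proper and $m\ge3$.
\begin{enumerate}
\setcounter{enumi}{1}
\item If $\ha(M)<1/\sqrt2$, then $\E(M)$ is finite, and both
\[
\limsup_{t\to\infty}\frac{\vol(\partial D_t)}{m\omega_mt^{m-1}}\quad\text{and}\quad
\limsup_{t\to\infty}\frac{\vol(D_t)}{\omega_mt^{m}}
\]
are at most $\E(M)\,(1-2\ha(M)^2)^{-(m-1)/2}$.
\item If $\ha(M)<1/\sqrt3$, or if $m=4$ and $\ha(M)<1/\sqrt2$, then every end is standard.
\item There is $\epsilon_m>0$, depending only on $m$, with the following property. If $\ha(M)<1/\sqrt3+\epsilon_m$, then every end is standard or diffeomorphic to $N\times[0,\infty)$, where $N$ is one of $\R P^2$, $\C P^2$, $\mathbb HP^2$, $\mathbb OP^2$.
\end{enumerate}
\end{theorem}

The examples of \S\ref{examples} show the following.
\begin{itemize}
\item Already for plane curves, $a_{\rm pr}$ is optimal for properness and $a_{\rm cr}$ is optimal for the absence of critical points.
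\item For every $m\ge3$ there are two-ended submanifolds with $a(M)=1/\sqrt2$ and arbitrarily large volume growth. So the range in (2) is optimal in every dimension. For $m=3$, both bounds in (2) are attained for infinitely many values of $a(M)$.
\item Let $a_m$ be the largest number such that $a(M)<a_m$ forces all ends to be standard, in any codimension. Then
\[
a_3=a_5=a_9=a_{17}=1/\sqrt3,\qquad a_4=1/\sqrt2,
\]
and $1/\sqrt3<a_m\le1/\sqrt2$ for all other $m\ge3$.
\end{itemize}
We do not determine $a_m$ in these other dimensions. Nor do we claim that $a_{\rm cr}$ is optimal for finite topology.

The Hilbert--Schmidt norm $|\alpha|$ dominates $\|\alpha\|$, so Theorem \ref{main} applies to it as well. For this norm more is true: the whole tamed range is covered.

\begin{theorem}\label{HS}
Let $m\ge3$ and $a_{\rm HS}(M)=\limsup_{\rho\to\infty}\rho|\alpha|$. If $a_{\rm HS}(M)<2/\sqrt3$, then every end of $M^m\to\R^n$ is standard. The constant cannot be increased when $m=3$. If $a_{\rm HS}(M)<1$, then moreover
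\[
\limsup_{t\to\infty}\frac{\vol(\partial D_t)}{m\omega_mt^{m-1}}\le\frac{\E(M)}{(1-a_{\rm HS}(M)^2/2)^{(m-1)/2}}.
\]
\end{theorem}

For the space form of curvature $\kappa\le0$, put $S(t)=\sinh(\sqrt{-\kappa}\,t)/\sqrt{-\kappa}$ if $\kappa<0$ and $S(t)=t$ if $\kappa=0$. Put $C=S'$, fix a pole $o$, and define $\ha(M)=\limsup_{r\to\infty}S(r)\|\alpha\|$.

\begin{theorem}\label{hyp}
Let $M^m\to\mathbb H^n(\kappa)$ be proper and connected, with $m\ge3$. If $\ha(M)<1/\sqrt2$, then $\E(M)$ is finite and the bounds of Theorem \ref{main}(2) hold, with the volumes of spheres and balls of $\mathbb H^m(\kappa)$ as denominators. If $\ha(M)<1/\sqrt3$, every end is standard. Neither constant can be increased.
\end{theorem}

The volume estimates of \cite[Theorem 1.2]{BGP} assume that $S(\rho)C(\rho)\|\alpha\|$ is bounded, which forces $\ha(M)=0$.

The closest related results concern closed submanifolds of the Euclidean unit ball. Petrunin \cite{Pe} proved that normal curvatures below $\sqrt{4/3}$ force a topological sphere, and that the Veronese planes are the borderline cases. Chodosh and Li \cite{CL} obtained a diffeomorphism, and found the threshold $\sqrt{3/2}$ for positive sectional curvature. Chow and Wan \cite{CW} showed that $\sqrt{3/2}$ is the sphere threshold for three-manifolds. For an \emph{exactly conical} end, these theorems give (3). However, our ends need not be asymptotic to cones. The direct bound on the normal curvature of their cross-sections in the unit sphere is $2a/\sqrt{1-a^2}$, and this is below $1/\sqrt3$ only for $a<1/\sqrt{13}$.

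Two facts close this gap. First, the tilt of $M$ against the radial direction costs nothing in the lower curvature bounds for the cross-sections (Proposition \ref{curv}). Second, the systole of a cross-section obeys the same lower bound as for a cone (Lemma \ref{systole}). Working on extrinsic spheres comes from \cite{GP,BGP}. Deducing positive complex sectional curvature from a normal curvature bound comes from \cite{CL}, and playing Fenchel's theorem against a systolic inequality comes from \cite{CW}.

\subsection{Outline of the paper}
Section \ref{prelim} treats the extrinsic distance, the examples and the curvature of extrinsic spheres. Theorems \ref{main}, \ref{HS} and \ref{hyp} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}.

\section{Preliminaries}\label{prelim}

\subsection{The extrinsic distance function}
Let the ambient space have curvature $\kappa\le0$, and let $u$ be the ambient gradient of $r$. Write
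\[
k=m-1,\qquad c=|u^\top|=|\nabla^Mr|,\qquad s=|u^\perp|,\qquad c^2+s^2=1 .
\]
If $\varphi$ is proper and $c>0$ on $\{r\ge R\}$, the flow of $X=\nabla^Mr/c^2$ identifies $\{r\ge R\}$ with $\partial D_R\times[R,\infty)$. The ends $V$ are the finitely many components of this set. The next lemma is a form of estimates in \cite{KS,BC}.

\begin{lemma}\label{angle}
Let $\varphi$ be proper and $\ha(M)<a<1$. Outside a compact set, $S(r)\|\alpha\|\le a$ and $s\le a$; in particular $c>0$. If $\kappa<0$, then $s\to0$ at infinity.
\end{lemma}

\begin{proof}
Choose $a'\in(\ha(M),a)$ and a regular value $R$ such that $D_R\ne\emptyset$ and $S(r)\|\alpha\|\le a'$ on $\{r\ge R\}$. The field $Y=S(r)u$ is the gradient of $F=\int_0^rS$, and its ambient derivative is $C(r)\,\mathrm{Id}$. Hence $\Hess^MF=C g+\langle Y,\alpha\rangle>0$ on $\{r\ge R\}$. A critical point there would be a nondegenerate minimum. It would create a component of a sublevel set that could never merge with another one. Since $M$ is connected, there is no such point.

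Next,
\begin{equation}\label{dY}
\nabla^\perp_vY^\perp=-\alpha(v,Y^\top).
\end{equation}
Thus $|\nabla_X^\perp Y^\perp|\le a'$, and integration along $X$ gives $S(r)s\le S(R)+a'(r-R)$.
\end{proof}

\subsection{Examples}\label{examples}

\begin{example}[Spirals]
Let $\gamma\colon[0,1]\to\C$ satisfy $\gamma(0)=0$ and $\gamma'=e^{i\vartheta}$, where $\vartheta(\sigma)=\max\{0,\theta+a\log\sigma\}$. This curve starts with a straight segment, has curvature at most $a/\sigma$, and ends at
\[
\gamma(1)=\frac{e^{i\theta}+iae^{-\theta/a}}{1+ia}.
\]
Concatenate rotated copies of $\gamma$ of lengths $j!$, $j\ge1$, with matching tangents, and add a ray at the initial point. Smooth the angle function, with total $L^1$ error at most $1$ and with uniform error tending to zero. The length preceding the $j$-th copy is $o(j!)$, so we obtain a complete curve with $a(M)=a$.

For $\theta=3\pi/2$ and $a=a_{\rm pr}$ we have $\gamma(1)=0$, and the curve is not proper. For $\theta=\pi$ and $a>a_{\rm cr}$ we have
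\[
\langle\gamma(1),\gamma'(1)\rangle=\frac{1-a^2e^{-\pi/a}}{1+a^2}<0,
\]
and $r$ has critical points outside every compact set.
\end{example}

\begin{example}[Cones]\label{cones}
Let $\Phi\colon N^k\to\Sp^{n-1}$ be a closed immersed manifold with second fundamental form $\beta$. Let $(f_1,f_2)\colon\R\to\R^2\setminus\{0\}$ be a regular curve whose two tails run to infinity along the positive half-axes. Then $(p,\tau)\mapsto(f_1(\tau)\Phi(p),f_2(\tau)\Phi(p))$ immerses $M=N\times\R$ in $\R^{2n}$ with two conical ends. We have
\[
a(M)=\ha(M)=\max\|\beta\|,\qquad a_{\rm HS}(M)=\max|\beta|,
\]
and both volume ratios tend to $2\vol(N)/\vol(\Sp^k)$. Composing with $\exp_o$ gives a submanifold of hyperbolic space with the same $\ha(M)$ and the same limiting ratios. We use three choices of $N$.

(a) The Veronese embeddings of $\mathbb KP^l$ have $\|\beta\|^2=(l-1)/(l+1)$; see \cite{Pe}. This equals $1/3$ for the four projective planes and $1/2$ for $\R P^3$. For $\R P^2$ one has $|\beta|^2=4/3$.

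(b) The following map is taken from \cite{CL}, where a related example of Naitoh is credited:
\[
\Phi(x,\vartheta)=\bigl(\sqrt{2/3}\,e^{i\vartheta}x,\ \sqrt{1/3}\,e^{2i\vartheta}\bigr),\qquad (x,\vartheta)\in\Sp^{k-1}\times\Sp^1 .
\]
A unit speed geodesic has angular speeds $p,q$ with $\frac23(p^2+3q^2)=1$, and along it $|\Phi''|^2=\frac23(p^2+3q^2)^2=\frac32$. So $\|\beta\|^2=1/2$. The finite covers of $\Sp^{k-1}\times\Sp^1$ have arbitrarily large volume.

(c) The standard minimal immersions $\Sp^2\to\Sp^{2l}$ have curvature $K=2/(l(l+1))$, and $|\beta(v,v)|$ is a constant $a$ on unit vectors. The Gauss equation gives $K=1-2a^2$. Hence equality holds in Theorem \ref{main}(2).
\end{example}

\subsection{Curvature of the extrinsic spheres}
Fix an end $V$ on which $c>0$. Let $\Sigma_t$ be the closed connected $k$-manifold $V\cap\partial D_t$, with the metric $g_t=S(t)^{-2}g$. It is isometrically immersed in the unit sphere $\Sp^{n-1}$; let $\beta$ be its second fundamental form there. Let $A$ be the restriction of $\alpha$ to $\Sigma_t$, rescaled with the metric, so that $\|A\|\le S(t)\|\alpha\|$.

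At a point write $u=c\nu+s\xi$, with unit vectors $\nu$ tangent and $\xi$ normal to $M$. Decompose $A=A^0+A^1\xi$ with $A^0\perp\xi$, and put $\eta=c\xi-s\nu$. After rescaling, the ambient second fundamental form of $\Sigma_t$ is $\beta-C(t)g_t\,u$, and its component normal to $M$ is $A$. Therefore
\begin{equation}\label{beta}
\beta=A^0+\frac{A^1+C(t)\,s\,g_t}{c}\,\eta .
\end{equation}
If $\kappa=0$, the level metrics evolve along $X$ with derivative $2c^{-2}\Hess^Mr$. After rescaling, this reads
\begin{equation}\label{evol}
t\,\partial_tg_t=2c^{-2}(s^2g_t+sA^1).
\end{equation}

Let $z,w$ be Hermitian orthonormal vectors in the complexified tangent space of $\Sigma_t$. For a vector valued symmetric form $B$, extended complex bilinearly, put
\[
H_B=\tfrac12\bigl(B(z,\bar z)+B(w,\bar w)\bigr),\qquad
P_B=\tfrac14|B(z,\bar z)-B(w,\bar w)|^2+|B(z,\bar w)|^2 .
\]
By the Gauss equation, the complex sectional curvature $K=R(z,w,\bar z,\bar w)$ of $\Sigma_t$ is
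\begin{equation}\label{gauss}
K=1+|H_\beta|^2-P_\beta .
\end{equation}
For real $z,w$ it is the usual sectional curvature. Put $d=2$ if $z,w$ are real, and $d=3$ otherwise.

\begin{lemma}\label{alg}
If $\|B\|\le a$, then $P_B\le d(a^2-|H_B|^2)$. If $B$ is also real valued, then $P_B\le(a-|H_B|)^2$. For every $B$ we have $2(|H_B|^2+P_B)\le|B|^2$.
\end{lemma}

\begin{proof}
For a unit vector $\zeta=x+iy$, the vector $B(\zeta,\bar\zeta)=B(x,x)+B(y,y)$ has norm at most $a$. Define real vectors $X_i$ by $2X_1=B(z,\bar z)-B(w,\bar w)$ and $X_2+iX_3=B(z,\bar w)$. Then $P_B=\sum|X_i|^2$, and $X_3=0$ for real $z,w$.

As $\zeta$ runs over the unit vectors in the span of $z,w$, the vector $B(\zeta,\bar\zeta)$ runs over $H_B+\sum n_iX_i$ with $n\in\Sp^2$. Averaging over $n=\pm e_i$ gives $|H_B|^2+|X_i|^2\le a^2$, which proves the first claim. In the real valued case, maximizing over $n$ gives $|H_B|+\sqrt{P_B}\le a$. Finally, $2(|H_B|^2+P_B)$ is the squared Hilbert--Schmidt norm of the Hermitian form $B(\cdot,\bar\cdot)$ restricted to the span of $z,w$.
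\end{proof}

\begin{proposition}\label{curv}
Let $\kappa=0$ and $\ha(M)<a<1/\sqrt2$. For all large $t$, the curvatures of $\Sigma_t$ satisfy
\begin{equation}\label{K}
K\ \ge\ 1-da^2+\Bigl(\frac23-a^2\Bigr)\frac{s^2}{c^2}\ \ge\ 1-da^2+\frac{s^2}6 .
\end{equation}
If $k=3$, then also $\Scal\ge6(1-\frac54a^2)$.
\end{proposition}

\begin{proof}
By Lemma \ref{angle}, $\|A\|\le a$ and $s\le a$. Put $h=H_{A^1}$. By \eqref{beta}, $c^2|H_\beta|^2\ge(h+s)^2$ and $c^2P_\beta=c^2P_A+s^2P_{A^1}$. So \eqref{gauss} and Lemma \ref{alg} give
\begin{align*}
c^2K&\ge c^2+(h+s)^2-dc^2(a^2-h^2)-s^2(a-|h|)^2\\
&\ge c^2(1-da^2)+s^2(1-a^2)-2s(1-as)|h|+(d+1)c^2h^2\\
&\ge c^2(1-da^2)+s^2(1-a^2)-\frac{s^2(1-as)^2}{(d+1)c^2}.
\end{align*}
Since $0\le1-as\le c^2$, the last fraction is at most $s^2/3$. This proves \eqref{K}.

Let $k=3$. Write $A=Hg_t+\mathring A$ with $\mathring A$ trace free, and now put $h=\langle H,\xi\rangle$. The average of $|A(v,v)|^2$ over unit vectors is $|H|^2+\frac2{15}|\mathring A|^2$. Hence $|\mathring A|^2\le\frac{15}2(a^2-h^2)$. Also $|\mathring A^1|^2\le3a^2\le\frac32$. The Gauss equation now yields
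\begin{align*}
\tfrac16c^2\Scal&\ge c^2+(h+s)^2-\tfrac16\bigl(c^2|\mathring A|^2+s^2|\mathring A^1|^2\bigr)\\
&\ge c^2(1-\tfrac54a^2)+(h+s)^2+\tfrac54c^2h^2-\tfrac14s^2 .
\end{align*}
Since $c^2\ge\frac12$ and $(h+s)^2+\frac58h^2\ge\frac5{13}s^2$, the claim follows.
\end{proof}

We shall use the following theorem several times.

\medskip\noindent
\textbf{Sphere theorem.} \emph{A closed simply connected manifold of dimension $k\ge2$ with positive complex sectional curvature is diffeomorphic to $\Sp^k$.}
\medskip

This is the Gauss--Bonnet theorem for $k=2$, Hamilton's theorem \cite{H1} for $k=3$, and the theorem of Brendle and Schoen \cite[Theorem 3]{BS} for $k\ge4$. The hypothesis in \cite{BS} is the positivity of $K$ on the planes spanned by $e_1+i\mu e_2$ and $e_3+i\lambda e_4$.

\section{Proof of Theorem \ref{main}}\label{s3}

\subsection{Properness and critical points}\label{proper}
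Take $o$ as the origin. Fix $a>a(M)$ and $R$ such that $\rho\|\alpha\|\le a$ where $\rho\ge R$. Consider a minimizing geodesic of length $L$ from $x_0$ to $x$, and let $T(\sigma)$ be its unit tangent in $\R^n$. Then
\begin{equation}\label{turn}
\angle(T(\sigma),T(\sigma'))\le a\,|\log(\sigma/\sigma')|\qquad(\sigma,\sigma'\ge R).
\end{equation}
As in the proof of Schur's bow lemma, we project onto one tangent direction. For $b\in[0,\pi/2]$ put $\sigma_b=Le^{-b/a}$. As $L\to\infty$, uniformly in $x$,
\begin{align*}
\langle\varphi(x),T(\sigma_b)\rangle
&\ge\sigma_b\int_{-\infty}^{b/a}\cos\bigl(\min\{\pi,a|\tau|\}\bigr)e^\tau\,d\tau-O(1)\\
&=\sigma_b\,\frac{e^{b/a}(\cos b+a\sin b)-a^2e^{-\pi/a}}{1+a^2}-O(1).
\end{align*}
For $b=\pi/2$, the numerator is positive exactly when $a<a_{\rm pr}$. In that case $r$ grows at least linearly in $\rho$, so $\varphi$ is proper. For $b=0$, it is positive exactly when $a<a_{\rm cr}$. In that case $\langle\varphi(x),T(L)\rangle>0$ for large $L$, so $x$ is not a critical point of $r$. This proves (1).

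\subsection{Volume growth}
Fix $a\in(\ha(M),1/\sqrt2)$ and put $\lambda=1-2a^2$. Since $\frac23-a^2\ge\lambda/2$, inequality \eqref{K} shows that the sectional curvatures of $\Sigma_t$ are at least $\lambda(1+c^{-2})/2\ge\lambda/c$ for large $t$. We claim that
\begin{equation}\label{volume}
\int_{\Sigma_t}\frac1c\le\lambda^{-k/2}\vol(\Sp^k).
\end{equation}
For $k=2$ this follows from the Gauss--Bonnet theorem. For $k\ge3$ we use the following theorem of Antonelli and Xu \cite[Theorem 1 and Remark 1]{AX}. \emph{If $N^k$ is closed, $\mu>0$, and
\[
\int\Bigl(\frac{|\nabla\psi|^2}{k-2}+\frac{\Ric_{\min}}{k-1}\psi^2\Bigr)\ge\mu\int\psi^2\quad\text{for all }\psi,
\]
then $\vol(N)\le\mu^{-k/2}\vol(\Sp^k)$.}

Rescale $\Sigma_t$ so that $\lambda$ becomes $1$. Put $W=1/c-1\in[0,1/2]$, and let $\overline W$ be its mean value. Write $\psi=\psi_0+\psi_1$, with $\psi_0$ constant and $\int\psi_1=0$. We have the pointwise inequality $\psi^2\ge\frac2k\psi_0^2-\frac2{k-2}\psi_1^2$, and Lichnerowicz's estimate gives $\int|\nabla\psi|^2\ge k\int\psi_1^2$. Hence
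\[
\int\Bigl(\frac{|\nabla\psi|^2}{k-2}+W\psi^2\Bigr)\ge\frac2k\overline W\int\psi_0^2+\frac{k-1}{k-2}\int\psi_1^2\ge\frac2k\overline W\int\psi^2 .
\]
So we may take $\mu=1+2\overline W/k$. Since $\mu^{k/2}\ge1+\overline W$, we obtain \eqref{volume}.

The end $V$ contributes $t^k\vol(\Sigma_t)$ to $\vol(\partial D_t)$. By the coarea formula, it contributes $t^k\int_{\Sigma_t}c^{-1}$ to $\frac d{dt}\vol(D_t)$. Summing \eqref{volume} over the ends, integrating in $t$ and letting $a\downarrow\ha(M)$ proves (2).

\subsection{Standard ends}
Let $\sys$ denote the least length of a noncontractible loop. The cross-sections may have larger normal curvature than the link of a cone with the same $\ha$. To bound their systole, we therefore minimize length over all scales at once.

\begin{lemma}\label{systole}
Let $\kappa=0$ and $\ha(M)<a<1$. If $V$ is not simply connected, then $\sys(\Sigma_t)\ge2\pi/\sqrt{1+a^2}$ for all large $t$.
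\end{lemma}

\begin{proof}
Choose $a'\in(\ha(M),a)$ and $\epsilon>0$ with $(1+\epsilon)^2+a'^2\le1+a^2$. Shrink $V$ so that $r\|\alpha\|\le a'$ and $s\le a'$ on $V$. By \eqref{beta}, $\|\beta\|$ is bounded independently of the level. A shortest noncontractible loop in a level is a closed geodesic. By Fenchel's theorem, its length is therefore bounded below independently of the level.

In flow coordinates, $r^{-2}g=c^{-2}(d\log r)^2+g_r$. By \eqref{evol}, a loop of $r^{-2}g$-length at most $1$ projects to a level that it meets with a bounded increase in length. So there is $\ell_0>0$ such that every noncontractible loop in $V$ has $r^{-2}g$-length at least $\ell_0$.

Put $\ell=\sys(\Sigma_t)$; we may assume $\ell\le2\pi$. Consider the metric
\[
\tilde g=e^{2\psi}r^{-2}g,\qquad \psi=\epsilon\Bigl(\sqrt{1+\log^2(r/t)}-1\Bigr)\ge0 .
\]
It induces $g_t$ on $\Sigma_t$. Take a noncontractible loop of $\tilde g$-length at most $2\pi$. Along it, $\log r$ oscillates by at most $\pi$, and $\ell_0\min e^\psi\le2\pi$. So the loop lies in $\{|\log(r/t)|\le\Lambda\}$, where $\Lambda$ depends only on $\epsilon$ and $\ell_0$. For large $t$ this is a compact subset of the interior of $V$.

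Consequently there is a $\tilde g$-shortest noncontractible loop $\gamma$ in $V$, and it is a closed $\tilde g$-geodesic. It satisfies $\int_\gamma d\sigma/r\le\ell$, where $\sigma$ is $g$-arclength. Its geodesic curvature in $(M,g)$ is at most $|\nabla^M(\psi-\log r)|\le(1+\epsilon)/r$, and its normal curvature is at most $a'/r$. Thus its curvature in $\R^n$ is at most $\sqrt{1+a^2}/r$. Fenchel's theorem gives $2\pi\le\sqrt{1+a^2}\,\ell$.
\end{proof}

Suppose that $\ha(M)<a<1/\sqrt3$ and that $t$ is large. By \eqref{K}, $\Sigma_t$ has positive complex sectional curvature, and its sectional curvatures are at least $1-2a^2$. If it were not simply connected, the Bonnet--Myers theorem on its universal cover and Lemma \ref{systole} would give
\[
\frac{2\pi}{\sqrt{1+a^2}}\le\sys(\Sigma_t)\le\frac\pi{\sqrt{1-2a^2}} .
\]
This means $a^2\ge1/3$, a contradiction. By the sphere theorem, $V$ is standard.

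Suppose next that $k=3$ and $\ha(M)<a<1/\sqrt2$. Then $\Sigma_t$ has positive sectional curvature, so it is a spherical space form \cite{H1}. If it is not simply connected, then
\begin{equation}\label{CW}
(\min\Scal)\,\sys^2\le6\pi^2
\end{equation}
by \cite[Corollary 1.4]{CW}; the case of $\R P^3$ is due to Bray, Brendle, Eichmair and Neves \cite{BBEN}.

In positive curvature the Ricci flow proof of \cite{CW} needs no surgery, and we recall it. By \cite{H1}, the flow shrinks the manifold to a point by time $3/(2\min\Scal)$. The systole $L(\tau)$ is locally Lipschitz, and $L'=-\int_\gamma\Ric(\gamma',\gamma')$ almost everywhere, where $\gamma$ is a shortest noncontractible loop. Apply the second variation formula to parallel fields multiplied by $\sin(\pi\sigma/L)$, starting from two opposite points of $\gamma$, and add the results. This gives $\int_\gamma\Ric\le2\pi^2/L$. Hence $(L^2)'\ge-4\pi^2$, and \eqref{CW} follows.

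Now \eqref{CW}, Proposition \ref{curv} and Lemma \ref{systole} give $4-5a^2\le1+a^2$, that is, $a^2\ge1/2$. This contradiction completes the proof of (3).

\subsection{The borderline case}
For $k=2$, assertion (4) follows from \eqref{K} and the Gauss--Bonnet theorem. For $k=3$ it follows from (3). Let $k\ge4$ and suppose that (4) fails. Then there are immersions $M_j$, in arbitrary codimensions, with $\ha(M_j)<a_j\to1/\sqrt3$, and cross-sections $N_j$ of their ends that are diffeomorphic neither to $\Sp^k$ nor to a projective plane. We choose the levels so large that all the preceding estimates hold with $a=a_j$.

Put $b_j=\max_{N_j}(a_j+s)/c$ and $\mu_j=\sqrt{1+b_j^2}$. These numbers are bounded, and $\|\beta\|\le b_j$ by \eqref{beta}. For large $j$ the sectional curvatures of $N_j$ lie in $[1/4,\mu_j^2]$. By Fenchel's theorem and Klingenberg's lemma, the injectivity radius is at least $\pi/\mu_j$. Thus the $N_j$ have uniformly bounded curvature and diameter, and do not collapse. By \eqref{dY}, the function $s$ is $1$-Lipschitz on $N_j$. After passing to a subsequence, one of the following two cases occurs.

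\smallskip
\emph{Case 1: $s\ge\delta$ on a ball $B(p_j,\delta)\subset N_j$, for a fixed $\delta\in(0,1)$.}
We first show that $N_j$ is simply connected for large $j$. Otherwise, a shortest noncontractible loop based at $p_j$ lifts to a minimizing geodesic in the universal cover. Its length $L$ satisfies $2\pi/\sqrt{1+a_j^2}\le L\le2\pi$. The second variation formula and \eqref{K} give
\[
\frac{\delta^2}6\int_0^\delta\sin^2\frac{\pi\sigma}L\,d\sigma\le\frac L2\Bigl(\frac{\pi^2}{L^2}-1+2a_j^2\Bigr)\le\frac{3L}8(3a_j^2-1).
\]
The right side tends to zero and the left side does not, which is impossible.

Next we spread the positivity in \eqref{K} over $N_j$ by the Ricci flow, using a maximum principle argument of the kind employed in \cite{PeT}. The flows exist with uniformly bounded curvature on a common interval $[0,\tau_0]$. In an evolving orthonormal frame, the curvature tensor satisfies $(\partial_\tau-\Delta)R=Q(R)$ with $Q$ quadratic. Let $\mathcal C$ be the convex cone of curvature tensors with nonnegative complex sectional curvature. It is invariant under $R'=Q(R)$ \cite{BS,NW}, and its interior contains the curvature tensor $I$ of the unit sphere.

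Let $\phi$ solve the heat equation along the flow, with initial value $s^2/6$. Put $\varepsilon_j=|3a_j^2-1|$ and
\[
\psi_\pm=e^{-\Lambda\tau}\phi\pm e^{\Lambda\tau}\varepsilon_j,\qquad \tilde R=R-\psi_-I .
\]
By \eqref{K}, $\tilde R\in\mathcal C$ at $\tau=0$. Moreover
\[
(\partial_\tau-\Delta)\tilde R=Q(\tilde R)+Z,\qquad Z=Q(R)-Q(\tilde R)+\Lambda\psi_+I .
\]
For $\tau\le\min\{\tau_0,1/\Lambda\}$ we have $|Q(R)-Q(\tilde R)|\le\Lambda_0\psi_+$, with $\Lambda_0$ independent of $j$ and $\Lambda$. Fix $\Lambda$ so large that $Z\in\mathcal C$, and decrease $\tau_0$ so that $\tau_0\le1/\Lambda$. Hamilton's maximum principle \cite{H2} then shows that all complex sectional curvatures are at least $\psi_-$ on $[0,\tau_0]$.

Since $\frac d{d\tau}\int\phi=-\int\Scal\,\phi$, the maximum of $\phi$ at time $\tau_0$ is bounded below by a positive number independent of $j$. By Shi's derivative estimates and Cheeger--Gromov compactness, the metrics at time $\tau_0$ subconverge smoothly to a metric on a manifold diffeomorphic to $N_j$. The limit has nonnegative complex sectional curvature, and at some point it is positive on all planes.

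Apply the same maximum principle argument to the limit, with $\varepsilon_j$ replaced by $0$ and a small bump function as the initial value of $\phi$. This produces a metric of positive complex sectional curvature. By the sphere theorem, $N_j$ is diffeomorphic to $\Sp^k$, a contradiction.

\smallskip
\emph{Case 2: $\max_{N_j}s\to0$.}
Now $\mu_j^2\to4/3$, and the sectional curvatures lie in $[1/3-o(1),4/3+o(1)]$. Petersen and Tao \cite{PeT} proved that a simply connected closed $k$-manifold with curvatures in $[1/4-\epsilon(k),1]$ is diffeomorphic to a sphere or to a compact rank one symmetric space. In particular $N_j$ is not homeomorphic to a sphere, since it would then be diffeomorphic to one. The diameter sphere theorem \cite{GS} therefore gives
\[
\operatorname{diam}N_j\le\frac{\sqrt3\,\pi}2+o(1)\le\frac{1.1\,\pi}{\mu_j}.
\]

We now count well separated points, as in \cite{Pe}. A geodesic of $N_j$ has Euclidean curvature at most $\mu_j$. If its length is $L\le2\pi/\mu_j$, projection onto its tangent at the midpoint shows that its chord is at least $(2/\mu_j)\sin(\mu_jL/2)$. So two points at distance at least $0.9\pi/\mu_j$ have squared Euclidean distance at least
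\[
3\sin^2(0.45\pi)-o(1)>8/3 .
\]
Any four unit vectors satisfy $\sum_{i<l}|p_i-p_l|^2\le16$. Hence no four points of $N_j$ are pairwise at distance at least $0.9\pi/\mu_j$. It follows that $N_j$ is covered by three open balls of that radius, and these balls are contractible.

Thus $N_j$ has Lusternik--Schnirelmann category at most $2$, where a point has category $0$. A closed manifold of dimension at least $3$ with this property has free fundamental group \cite{DKR}. Since $\pi_1(N_j)$ is finite, it is trivial. By \cite{PeT}, $N_j$ is diffeomorphic to a sphere or to a compact rank one symmetric space. Its cup length is at most $2$, so it is a sphere or a projective plane. This contradiction proves (4). \qed

\section{Proof of Theorem \ref{HS}}\label{s4}

We need a criterion of Lawson and Simons \cite{LS}.

\begin{lemma}\label{LS}
Let $N^k$ be closed, connected and immersed in $\Sp^{n-1}$. If
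\[
\sum_{j=2}^k\bigl(K(e_1,e_j)-|\beta(e_1,e_j)|^2\bigr)>0
\]
for every orthonormal frame, then $N$ is simply connected.
\end{lemma}

\begin{proof}
Along a closed geodesic with unit tangent $e_1$, consider the fields $\sum_{j\ge2}\langle v,e_j\rangle e_j$, where $v$ runs over an orthonormal basis of $\R^n$. Their index forms add up to minus the integral of the displayed sum. So no closed geodesic minimizes length in its homotopy class.
\end{proof}

Take $o=\varphi(x_0)$ and fix $a\in(a_{\rm HS}(M),2/\sqrt3)$. Since $a<a_{\rm cr}$, Theorem \ref{main}(1) applies. Put $y=r/\rho\le1$, so that $|A|\le ay$ far out. In the notation of \S\ref{proper}, $T(L)$ is tangent to $M$ at $x$. Hence \eqref{turn} gives
\[
rs=|\varphi^\perp|\le R+\int_0^L\min\{1,a\log(L/\sigma)\}\,d\sigma=R+La(1-e^{-1/a}).
\]
For $a\le2/\sqrt3$ we have $a(1-e^{-1/a})<0.7$. Thus $s^2y^2\le1/2$ outside a compact set. Treating the cases $y^2\le1/2$ and $y^2\ge1/2$ separately, we find
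\begin{equation}\label{eleven}
s^2+|A|^2\le\min\Bigl\{1,\frac1{2y^2}\Bigr\}+\frac43y^2\le\frac{11}6 .
\end{equation}
Put $h=H_{A^1}$. By \eqref{beta} and Lemma \ref{alg}, $c^2P_\beta\le P_A\le|A|^2/2-h^2$. So all complex sectional curvatures of $\Sigma_t$ satisfy
\begin{equation}\label{KHS}
c^2K\ge1+2sh+2h^2-\tfrac12|A|^2\ge1-\tfrac12(s^2+|A|^2)\ge\tfrac1{12}.
\end{equation}
If $a<1$, the middle bound gives $K\ge\frac12+\frac{1-a^2}{2c^2}\ge1-\frac{a^2}2$, and Bishop's theorem proves the volume estimate. By the sphere theorem, it remains to show that $\Sigma_t$ is simply connected.

\smallskip
\emph{The case $k\ge3$.} For a real symmetric matrix $B$, put $x=B_{11}+\frac12(B_{22}+B_{33})$. Then
\[
B_{11}(B_{22}+B_{33})-2B_{12}^2-2B_{13}^2\ge B_{11}(B_{22}+B_{33})+\sum_{i=1}^3B_{ii}^2-|B|^2\ge x^2-|B|^2 .
\]
Apply this to every component of $A$, and let $x$ be the value belonging to $A^1$. By \eqref{beta}, the Gauss equation and \eqref{eleven},
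\begin{align*}
c^2\sum_{j=2}^3\bigl(K(e_1,e_j)-|\beta(e_1,e_j)|^2\bigr)&\ge2c^2+2s^2+2sx+x^2-|A|^2\\
&\ge2-s^2-|A|^2>0 .
\end{align*}
The same holds for every pair of indices in $\{2,\dots,k\}$. Summing over the pairs, we see that Lemma \ref{LS} applies.

\smallskip
\emph{The case $k=2$.} By \eqref{KHS}, $\Sigma_t$ is $\Sp^2$ or $\R P^2$, and its area $\mathcal A(t)$ is at most $48\pi$. Suppose that it is $\R P^2$. Li and Yau \cite{LY} proved that every immersed projective plane in $\R^n$ has Willmore energy at least $6\pi$. Here this says $\int(1+|H_\beta|^2)\ge6\pi$. Since $\int K=2\pi$, the function
\[
G=3K-1-|H_\beta|^2=2+2|H_\beta|^2-3P_\beta
\]
satisfies $\int G\le0$. As in \eqref{KHS}, $c^2G\ge2+4sh+5h^2-\frac32a^2$. By \eqref{evol}, $t\mathcal A'=2\int c^{-2}(s^2+sh)$. Therefore
\[
3t\mathcal A'\ge3t\mathcal A'+\int G\ge\int\frac{2-\frac32a^2+5(h+s)^2+s^2}{c^2}\ge\Bigl(2-\frac32a^2\Bigr)\mathcal A .
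\]
Since $a^2<4/3$, this forces $\mathcal A(t)\to\infty$, a contradiction.

Example \ref{cones}(a) with $N=\R P^2$ shows that the constant is sharp. \qed

\section{Proof of Theorem \ref{hyp}}\label{s5}

Fix $a\in(\ha(M),1/\sqrt2)$. By Lemma \ref{angle}, $M$ has finitely many ends, each is a product, and $c\to1$ at infinity. By \eqref{beta}, we can write $\beta=B+\zeta g_t$, where $\zeta$ is a normal vector and $\|B\|\le\|A\|/c\le a$ for large $t$. The vector $\zeta$ may be large, but $P_\beta=P_B$. So \eqref{gauss} and Lemma \ref{alg} give $K\ge1-da^2$.

With $d=2$, Bishop's theorem yields $\vol(\Sigma_t)\le(1-2a^2)^{-k/2}\vol(\Sp^k)$. Both volume bounds follow from this, the coarea formula and the fact that $c\to1$.

If $a<1/\sqrt3$, the complex sectional curvature of $\Sigma_t$ is positive. Moreover, for orthonormal $e_1,e_j$, polarization gives $|\beta(e_1,e_j)|=|B(e_1,e_j)|\le a$. Hence
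\[
K(e_1,e_j)-|\beta(e_1,e_j)|^2\ge1-3a^2>0 .
\]
Lemma \ref{LS} and the sphere theorem show that the end is standard. Sharpness follows from Example \ref{cones}(a) and (b). \qed

\begin{thebibliography}{99}
\bibitem{AX} G. Antonelli, K. Xu, \emph{New spectral Bishop--Gromov and Bonnet--Myers theorems and applications to isoperimetry}, arXiv:2405.08918.
\bibitem{BC} G. P. Bessa, M. S. Costa, \emph{On submanifolds with tamed second fundamental form}, arXiv:0805.0323.
\bibitem{BGP} G. P. Bessa, V. Gimeno, V. Palmer, \emph{Asymptotically extrinsic tamed submanifolds}, arXiv:1512.08667.
\bibitem{BJM} G. P. Bessa, L. Jorge, J. F. Montenegro, \emph{Complete submanifolds of $\R^n$ with finite topology}, arXiv:math/0601582.
\bibitem{BBEN} H. Bray, S. Brendle, M. Eichmair, A. Neves, \emph{Area-minimizing projective planes in 3-manifolds}, Comm. Pure Appl. Math. 63 (2010).
\bibitem{BS} S. Brendle, R. Schoen, \emph{Manifolds with $1/4$-pinched curvature are space forms}, J. Amer. Math. Soc. 22 (2009).
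\bibitem{CL} O. Chodosh, C. Li, \emph{Immersions with small normal curvature}, arXiv:2602.15728.
\bibitem{CW} T.-K. A. Chow, J. Wan, \emph{Small normal curvature and three-manifold topology}, arXiv:2608.18002.
\bibitem{DKR} A. Dranishnikov, M. Katz, Y. Rudyak, \emph{Small values of the Lusternik--Schnirelmann category for manifolds}, Geom. Topol. 12 (2008).
\bibitem{GP} V. Gimeno, V. Palmer, \emph{Volume growth, number of ends and the topology of a complete submanifold}, arXiv:1112.4042.
\bibitem{GS} K. Grove, K. Shiohama, \emph{A generalized sphere theorem}, Ann. of Math. 106 (1977).
\bibitem{H1} R. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982).
\bibitem{H2} R. Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. 24 (1986).
\bibitem{KS} A. Kasue, K. Sugahara, \emph{Gap theorems for certain submanifolds of Euclidean spaces and hyperbolic space forms}, Osaka J. Math. 24 (1987).
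\bibitem{LS} H. B. Lawson, J. Simons, \emph{On stable currents and their application to global problems in real and complex geometry}, Ann. of Math. 98 (1973).
\bibitem{LY} P. Li, S.-T. Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. 69 (1982).
\bibitem{NW} L. Ni, J. Wolfson, \emph{Positive complex sectional curvature, Ricci flow and the differential sphere theorem}, preprint, 2007.
\bibitem{PeT} P. Petersen, T. Tao, \emph{Classification of almost quarter-pinched manifolds}, Proc. Amer. Math. Soc. 137 (2009).
\bibitem{Pe} A. Petrunin, \emph{Veronese minimizes normal curvatures}, arXiv:2408.05909.
\bibitem{PT} A. Petrunin, W. Tuschmann, \emph{Asymptotical flatness and cone structure at infinity}, Math. Ann. 321 (2001).
\end{thebibliography}
\end{document}
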